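\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\SStd}{\operatorname{SStd}}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Dim}{\operatorname{Dim}_t}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\uH}{\underline H}
\newcommand{\alc}{\mathfrak a_0}

\begin{document}

\title[Graded decomposition numbers via generic paths]
{Graded decomposition numbers for diagrammatic\\ Cherednik algebras via generic paths}
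\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bowman, Cox and Speyer that the graded
decomposition numbers of regular blocks of quiver Temperley--Lieb algebras are
affine Kazhdan--Lusztig polynomials. The proof applies to every multicharge.
\end{abstract}

\maketitle

\section*{Introduction}

Webster's diagrammatic Cherednik algebra $A(n,\theta,\kappa)$ gives a graded
version of category $\mathcal O$ for a cyclotomic rational Cherednik algebra
\cite{Web}. It depends on a multicharge $\kappa\in(\ZZ/e\ZZ)^l$, a weighting
$\theta\in\RR^l$ and a ghost distance $g>0$. When the entries of $\theta$ lie
within $g$ of one another, the one-column multipartitions label the simple
modules of a quotient $\TL_n(\kappa)$, the quiver Temperley--Lieb algebra.

Suppose that no two entries of $\kappa$ are equal or adjacent. The main theorem
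of Bowman, Cox and Speyer \cite{BCS} says that $\TL_n(\kappa)$ has a
Soergel-path basis, and computes the graded decomposition numbers and simple
characters of its regular blocks from the Kazhdan--Lusztig basis of type
$\hat A_{l-1}$. The alcove geometry goes back to Martin and Woodcock \cite{MW},
whose parallel conjecture for generalised blob algebras is proved in \cite{Bow}.

The proof in \cite{BCS} turns each tableau into a lattice path. A lattice path
may run along several hyperplanes at once, so further work is needed to connect
it with the Hecke algebra. In \cite{BCS} one proves that these hyperplanes are
orthogonal, reduces to paths which meet one wall at a time, and then compares
three recursions. Bowman and Cox \cite[Section 10]{BC}, who allow more columns,
appeal instead to the algorithm of Goodman and Wenzl \cite{GW} for paths through
singular facets. Libedinsky and Plaza \cite{LP} match the resulting graded
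dimensions with those in the Hecke category. Bowman, Cox and Hazi \cite{BCH}
lift this to an isomorphism of algebras, a stronger result with a much longer
proof.

Our observation is that a different path avoids the singular facets of
codimension two and higher altogether. We read an entry of a tableau as the time
at which a step \emph{begins}, and the ghost distance as the time which the step
\emph{takes}. Several coordinates then move at once, and semistandardness says
just that each coordinate finishes one step before it begins the next. With
$g=1$, the path attached to $\mu=(1^{\mu_1},\dots,1^{\mu_l})$ is
\begin{equation}\label{dagger}\tag{$\dagger$}
\gamma^\mu(\tau)=\bigl(\min(\tau-\theta_1,\mu_1),\dots,\min(\tau-\theta_l,\mu_l)\bigr).
\end{equation}
For regular $\mu$, the weighting puts this path in general position. It crosses
walls one at a time, so it spells out a reduced word, and the one-column
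tableaux of weight $\mu$ are the subexpressions of that word. The decomposition
numbers and characters then follow from the uniqueness of the Kazhdan--Lusztig
basis (Theorem~\ref{main}). The argument needs no admissibility condition, no
parabolic subgroups and no hypothesis on $\kappa$. That hypothesis enters only
in Theorem~\ref{lattice}, where we recover the lattice paths of \cite{BCS}.
The two theorems together give the main theorem of \cite{BCS}; see
Remark~\ref{misprint} for a correction to the recursion for characters printed
there.

As in \cite{BCS}, we take from \cite{Web} the cellular basis of
$A(n,\theta,\kappa)$ and the fact that its off-diagonal decomposition numbers
have positive degree. The latter is a deep result, and we do not reprove it. No
result proved in \cite{BCS} is used. The idea of matching tableaux with folded
paths, and the degree of a path, do come from that paper. So does the use of
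Kleshchev and Nash's triangularity argument \cite{KN} in the last step.
Lemma~\ref{deodhar} is Deodhar's formula \cite{Deo}. What appears to be new is
the path \eqref{dagger}, together with the reading of tableaux which produces it.

We illustrate the method with the parameters of the opening example of
\cite{BCS}, namely $l=3$, $n=13$, $e=8$ and $\kappa=(0,4,6)$. Take $\mu=(4,9,0)$
and $\theta=(\frac14,\frac12,\frac34)$. We draw a point $x\in\RR^3$ as three
particles at the positions $\kappa_m-x_m$ on the circle $\RR/8\ZZ$. Along
$\gamma^\mu$ each particle moves at unit speed and then stops, as in
Figure~\ref{fig}.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=0.75,yscale=0.42]
\draw[gray] (0,0.5) rectangle (11,8.5);
\foreach \y in {1,...,7} {\node[right] at (11,\y) {\scriptsize $\y$};}
\node[right] at (11,8) {\scriptsize $0$};
\foreach \x in {0,2,...,10} {\node[below] at (\x,0.5) {\scriptsize $\x$};}
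\draw[thick] (0,8.25)--(4.25,4)--(11,4);
\draw[thick] (0,6.75)--(0.75,6)--(11,6);
\draw[thick] (0,4.5)--(4,0.5);
\draw[thick] (4,8.5)--(9.5,3)--(11,3);
\node[left] at (0,8.25) {\scriptsize particle $1$};
\node[left] at (0,6.75) {\scriptsize particle $3$};
\node[left] at (0,4.5) {\scriptsize particle $2$};
\node at (2.25,6) {$\bullet$};
\node at (6.5,6) {$\bullet$};
\node at (8.5,4) {$\bullet$};
\end{tikzpicture}
\caption{The path $\gamma^{(4,9,0)}$. Time runs to the right, and the top and
bottom edges are identified.}\label{fig}
\end{figure}

There are three collisions. They spell a word $sus$, where $s$ and $u$ are
simple reflections. At each collision the moving particle may carry on, or it
may stop and send the other on in its place. These choices give the eight
one-column tableaux of weight $\mu$, whose generating function is
$\uH_s\uH_u\uH_s=\uH_{sus}+\uH_s$. The shapes $\alpha=(4,6,3)$ and
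$\beta=(5,6,2)$ correspond to $1$ and $s$. The first summand gives
$d_{\alpha\mu}(t)=t^3$ and $d_{\beta\mu}(t)=t^2$, and the second says that the
$\mu$-weight space of $L(\beta)$ is one-dimensional.

\section{Generic paths}

This section collects standard facts about affine Weyl groups and their Hecke
algebras; see \cite[Chapter 4]{Hum} and \cite[Section 2]{Soe}.

\subsection{The alcove geometry}

Fix $l\geq1$, $e\in\{3,4,\dots\}\cup\{\infty\}$ and $\kappa\in(\ZZ/e\ZZ)^l$,
where $e\ZZ=0$ if $e=\infty$. We regard $x\in\RR^l$ as a configuration of $l$
\emph{particles}, the $m$th having position $\kappa_m-x_m\in\RR/e\ZZ$. The
positions in $\ZZ/e\ZZ$ are called \emph{sites}. Two particles coincide exactly
when $x$ lies on one of the \emph{hyperplanes}
\[
x_i-x_j=b\qquad(i\ne j,\quad b\in\ZZ,\quad b\equiv\kappa_i-\kappa_j \bmod e).
\]
A point on no hyperplane is \emph{regular}, and the connected components of the
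set of regular points are the \emph{alcoves}. The reflection in the hyperplane
above exchanges particles $i$ and $j$. These reflections generate the Weyl group
$W$ of type $\hat A_{l-1}$ (of type $A_{l-1}$ if $e=\infty$), with the shifted
action used in \cite{BCS}. Two points lie in the same $W$-orbit if and only if
they have the same coordinate sum and the same multiset of positions.

Fix $\theta\in(0,1)^l$ with distinct entries. The point $-\theta$ is regular,
and we let $\alc$ be its alcove. If the $\kappa_m$ are distinct then $\alc$ also
contains the origin, because $|x_i-x_j|<1$ on the segment from $0$ to $-\theta$.
The reflections in the walls of $\alc$ are the simple reflections of $W$. The
side of a hyperplane containing $\alc$ is its \emph{near} side, and the other is
its \emph{far} side. The length $\ell(w)$ is the number of hyperplanes
separating $w\alc$ from $\alc$. For a regular point $x$, define $w_x\in W$ by
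$x\in w_x\alc$.

\subsection{Soergel's algorithm}

The Hecke algebra of $W$ has a $\ZZ[t,t^{-1}]$-basis $\{H_w\}$. For a simple
reflection $s$, the element $\uH_s=H_s+t$ satisfies
\begin{equation}\label{mult}
H_w\uH_s=\begin{cases}H_{ws}+tH_w&\text{if }ws>w,\\
H_{ws}+t^{-1}H_w&\text{if }ws<w.\end{cases}
\end{equation}
An element is \emph{self-dual} if it is fixed by the ring involution which sends
$t$ to $t^{-1}$ and fixes each $\uH_s$.

\begin{thm}[{\cite{KL}, \cite[Theorem 2.1]{Soe}}]\label{KL}
For each $w\in W$ there is a unique self-dual element $\uH_w=\sum_yh_{y,w}H_y$
in $H_w+\sum_yt\ZZ[t]H_y$.
\end{thm}

Soergel's algorithm is the usual recursion for the polynomials $h_{y,w}$. As in
\cite{BCS}, we write $n_\mu(\lambda)=h_{w_\lambda,w_\mu}$ when $\mu$ is regular
and $\lambda\in W\mu$, and $n_\mu(\lambda)=0$ when $\lambda\notin W\mu$.

\subsection{Folding a generic path}

A \emph{path} is a continuous, piecewise linear map from a compact interval to
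$\RR^l$ which starts in $\alc$.

\begin{defn}
The \emph{degree} of a path is the number of times it leaves a hyperplane on the
near side, minus the number of times it reaches a hyperplane from the far side,
summed over all hyperplanes. A \emph{folding} of a path $\gamma$ is a path
$\gamma'$ with $\gamma'(\tau)\in W\gamma(\tau)$ for all $\tau$.
\end{defn}

Call a path \emph{generic} if it never lies on two hyperplanes at once, and
meets each hyperplane at one time at most, passing through it when it does. A
generic path runs through alcoves $\alc,\ s_1\alc,\ \dots,\ s_1\cdots s_N\alc$.
We call $s_1\cdots s_N$ its \emph{word}. This word is reduced, as no hyperplane
is crossed twice.

\begin{lem}\label{deodhar}
A generic path $\gamma$ with word $s_1\cdots s_N$ has $2^N$ foldings. If the
folding $\gamma'$ ends in the alcove $w(\gamma')\alc$, then
\[
\sum_{\gamma'}t^{\deg\gamma'}H_{w(\gamma')}=\uH_{s_1}\cdots\uH_{s_N}.
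\]
\end{lem}

\begin{proof}
Let $\bar\gamma(\tau)$ be the point of $W\gamma(\tau)$ in the closure of $\alc$.
It lies in $\alc$ except at the crossing times $\tau_1<\dots<\tau_N$ of
$\gamma$, and its stabiliser at $\tau_k$ is $\{1,s_k\}$. These times cut the
interval into pieces, which we number $0,\dots,N$. A folding stays in one alcove
$w_k\alc$ on the $k$th piece, so it equals $w_k\bar\gamma$ there. Thus foldings
correspond to sequences $1=w_0,w_1,\dots,w_N$ with
$w_k\in\{w_{k-1}s_k,\,w_{k-1}\}$, this being the condition for continuity at
$\tau_k$.

If $w_k=w_{k-1}s_k$, the folding passes through a wall, which contributes $0$ to
its degree. If $w_k=w_{k-1}$, it bounces off the wall. This contributes $1$ on
the near side, that is when $w_{k-1}s_k>w_{k-1}$, and $-1$ on the far side. Now
apply \eqref{mult}.
\end{proof}

\section{The diagrammatic Cherednik algebra}

We recall what we need about the complex algebra $A(n,\theta,\kappa)$ of
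\cite{Web}, in the conventions of \cite{BCS}. Its defining relations will not be
used.

\subsection{Tableaux and their degrees}

Throughout, $\theta$ is a FLOTW weighting, meaning that
$0<|\theta_i-\theta_j|<g$ for $i\ne j$. Translating and rescaling the real line
does not change the algebra, so we assume that $g=1$ and $\theta\in(0,1)^l$.

Let $\lambda$ be an $l$-multipartition of $n$. Its node $(r,c,m)$, in row $r$ and
column $c$ of component $m$, has \emph{residue} $\kappa_m+c-r$. It is placed at
the real number $\theta_m+r-c+(r+c)\epsilon$, where $\epsilon>0$ is very small.
These numbers, labelled by their residues, form the \emph{loading} $D_\lambda$.
We write $\lambda\trianglerighteq\mu$ if, to the left of any real number,
$D_\lambda$ has at least as many points of each residue as $D_\mu$.

The set $\SStd(\lambda,\mu)$ of \emph{semistandard tableaux} of shape $\lambda$
and weight $\mu$ consists of the residue-preserving bijections $\sT$ from the
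nodes of $\lambda$ to $D_\mu$ such that
\[
\sT(1,1,m)>\theta_m,\qquad \sT(r,c,m)>\sT(r-1,c,m)+1,\qquad
\sT(r,c,m)>\sT(r,c-1,m)-1.
\]
The only element $\sT^\lambda$ of $\SStd(\lambda,\lambda)$ sends each node to
its own place.

The diagram $B_\sT$ has a black strand for each node, labelled by its residue,
which joins its entry in $\sT^\lambda$ to its entry in $\sT$. Each black strand
has a \emph{ghost} one unit to its left, and there is a vertical red strand of
residue $\kappa_m$ at each $\theta_m$. No two of these curves cross twice. The
degree of $\sT$ is the sum of the degrees of the crossings in $B_\sT$, which are
\begin{itemize}
\item $-2$ for two black strands of the same residue;
\item $1$ for a black strand of residue $z$ and a ghost of residue $z-1$;
\item $1$ for a black strand and a red strand of the same residue;
\end{itemize}
and $0$ in every other case.

\subsection{Representation theory}

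The following is our only input from the representation theory of
$A(n,\theta,\kappa)$. We state it in the form in which it is quoted in
\cite[Section 2]{BCS}.

\begin{thm}[Webster \cite{Web}]\label{webster}\leavevmode
\begin{enumerate}
\item The algebra $A(n,\theta,\kappa)$ is graded cellular with respect to
$\trianglerighteq$. Its basis consists of the elements
$C_{\sS\sT}=B_\sS B_\sT^*$, of degree $\deg\sS+\deg\sT$, for
$\sS\in\SStd(\lambda,\mu)$ and $\sT\in\SStd(\lambda,\nu)$. The elements
$1_\lambda=C_{\sT^\lambda\sT^\lambda}$ are orthogonal idempotents with sum $1$,
and $B_\sS=1_\mu B_\sS1_\lambda$.
\item Let $\Delta(\lambda)$ be a cell module and $L(\lambda)$ its simple head.
The graded decomposition number
$d_{\lambda\mu}(t)=\sum_k[\Delta(\lambda):L(\mu)\langle k\rangle]\,t^k$ lies in
$t\ZZ[t]$ if $\lambda\neq\mu$, and equals $1$ if $\lambda=\mu$.
\end{enumerate}
\end{thm}

Put $\Delta_\mu(\lambda)=1_\mu\Delta(\lambda)$ and
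$L_\mu(\lambda)=1_\mu L(\lambda)$, and write $\Dim$ for graded dimension. By
part (1) we have $\Dim L_\mu(\mu)=1$ and
\begin{equation}\label{char}
\sum_{\sT\in\SStd(\lambda,\mu)}t^{\deg\sT}=\Dim\Delta_\mu(\lambda)
=\sum_\nu d_{\lambda\nu}(t)\Dim L_\mu(\nu).
\end{equation}
The cellular form on $L(\nu)$ is non-degenerate and homogeneous of degree zero
\cite[Section 2]{HM}. Distinct weight spaces are orthogonal, since
$1_\mu^*=1_\mu$. Hence every $\Dim L_\mu(\nu)$ is self-dual.

\section{The quiver Temperley--Lieb algebra}

Let $\pi$ be the set of one-column multipartitions
$\lambda=(1^{\lambda_1},\dots,1^{\lambda_l})$ of $n$. We identify $\lambda$ with
the point $(\lambda_1,\dots,\lambda_l)\in\RR^l$. The algebra $\TL_n(\kappa)$ is
the quotient of $A(n,\theta,\kappa)$ by the ideal generated by the $1_\lambda$
with $\lambda\notin\pi$.

A multipartition lies in $\pi$ exactly when its loading has no negative point.
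So $\mu\trianglelefteq\lambda\in\pi$ implies $\mu\in\pi$, and the $C_{\sS\sT}$ of
shape outside $\pi$ span an ideal. This is the ideal defining $\TL_n(\kappa)$,
because $C_{\sS\sT}=B_\sS1_\lambda B_\sT^*$. The remaining $C_{\sS\sT}$ therefore
form a graded cellular basis of $\TL_n(\kappa)$, whose cell modules and simple
modules are the $\Delta(\lambda)$ and $L(\lambda)$ with $\lambda\in\pi$.

From now on, all tableaux are semistandard with shape and weight in $\pi$. We
write $\sT(r,m)$ for $\sT(r,1,m)$, and put $\sT(0,m)=\theta_m-1$. The only role
left for $\epsilon$ is to break ties between a number $\sT(r,m)+1$ and an entry,
always making the entry the larger. We remember this rule and set $\epsilon=0$.
Thus $\sT^\mu(r,m)=\theta_m+r-1$, and semistandardness reads
\begin{equation}\label{sstd}
\sT(r,m)\geq\sT(r-1,m)+1\qquad(1\leq r\leq\lambda_m).
\end{equation}

\subsection{Tableaux as paths}

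\begin{defn}
For a tableau $\sT$ of shape $\lambda$, let $\gamma^\sT\colon[0,n+1]\to\RR^l$ be
the path whose $m$th coordinate increases from $r-1$ to $r$ at unit speed during
$[\sT(r,m),\sT(r,m)+1]$, for $0\le r\le\lambda_m$, and is otherwise constant.
\end{defn}

This makes sense by \eqref{sstd}. The moves with $r=0$ are already under way at
time $0$, so $\gamma^\sT$ runs from $-\theta$ to $\lambda$. The path of $\sT^\mu$
is the path $\gamma^\mu$ of \eqref{dagger}.

\begin{prop}\label{bijection}
Let $\mu\in\pi$. For each tableau $\sT$ of weight $\mu$, the path $\gamma^\sT$ is
a folding of $\gamma^\mu$. If $\mu$ is regular, then $\gamma^\mu$ is generic, and
each of its foldings comes from exactly one such tableau.
\end{prop}

\begin{proof}
We build a tableau by placing the points $a\in D_\mu$ in increasing order.
Suppose that component $m$ has received $r$ entries so far. At time $a$,
particle $m$ is at a site if and only if $a\geq\sT(r,m)+1$. That site is then
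$\kappa_m-r$, the residue of the next node of the component. So $a$ may be placed
in component $m$ if and only if particle $m$ is at the site $\res(a)$ at time
$a$. In other words, a tableau of weight $\mu$ is a way of carrying out the
instructions
\begin{center}
\emph{at time $a$, choose a particle at the site $\res(a)$ and send it to
$\res(a)-1$}\qquad($a\in D_\mu$).
\end{center}
At any time, the coordinate sum and the multiset of positions are independent of
the choices made. Hence $\gamma^\sT$ is a folding of $\gamma^\mu$.

Now let $\mu$ be regular, and consider \eqref{dagger}. Call particle $m$
\emph{stopped} if $\gamma_m^\mu(\tau)=\mu_m$, and \emph{moving} otherwise. Two
stopped particles never coincide, by regularity. Two moving particles never
coincide, as $\theta_i-\theta_j\notin\ZZ$. If a moving particle $i$ meets a
stopped particle $j$ at time $\tau$, then $\tau\in\theta_i+\ZZ$. This determines
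$i$, and hence $j$, so $\gamma^\mu(\tau)$ lies on just one hyperplane. Particle
$j$ stopped at the strictly earlier time $\theta_j+\mu_j$, so the path passes
through this hyperplane. It never returns, since $\gamma^\mu_i-\gamma^\mu_j$ is
monotone. Thus $\gamma^\mu$ is generic.

Suppose that there are $N$ such meetings. Each occurs at the time and the site
of an instruction, because particle $i$ carries on. These $N$ instructions offer
two choices each, and all others offer one. So there are $2^N$ tableaux of
weight $\mu$. Their paths are distinct, since $\sT(r,m)$ is the last time at
which $\gamma^\sT_m=r-1$. By Lemma~\ref{deodhar} they are all the foldings.
\end{proof}

\subsection{Comparison of degrees}

Let $\sT$ have shape $\lambda$. For $0\leq r\leq\lambda_m$, the \emph{visit}
$(r,m)$ is the period during which $\gamma^\sT_m=r$. Particle $m$ spends it at
the site $\kappa_m-r$. The visit begins with an \emph{arrival} at time
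$\sT(r,m)+1$ and, unless $r=\lambda_m$, ends with a \emph{departure} at time
$\sT(r+1,m)$. We order these \emph{events} by time. No two arrivals are
simultaneous, and no two departures are. Our rule for ties puts an arrival
before a simultaneous departure.

For the tableau $\sT^\lambda$, every event of the visit $(r,m)$ occurs at time
$\theta_m+r$. Given visits $U=(r,i)$ and $V=(r',j)$ \emph{to the same site}, we
write $U\prec V$ if $\theta_i+r<\theta_j+r'$. Below, $[P]$ is $1$ if the
statement $P$ holds and $0$ otherwise.

\begin{prop}\label{degree}
For every tableau $\sT$,
\begin{equation}\label{visits}
\deg\sT=\sum_{U\prec V}\bigl([\,U\text{ ends during }V\,]
-[\,U\text{ begins during }V\,]\bigr)=\deg\gamma^\sT.
\end{equation}
\end{prop}

\begin{proof}
Call two events at the same site \emph{inverted} if they occur in opposite
orders for $\sT$ and for $\sT^\lambda$. A black strand of residue $z$ with entry
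$a$ gives a departure from $z$ at time $a$ and an arrival at $z-1$ at time
$a+1$. The $m$th red strand gives an arrival at $\kappa_m$ at time $\theta_m$;
these arrivals come before all other arrivals, in a fixed order. So the
crossings of degree $1$ in $B_\sT$ are the inversions between an arrival and a
departure. Each crossing of degree $-2$ gives one inversion of two departures
and one of two arrivals, and this accounts for all inversions. Therefore
$\deg\sT$ counts inversions, with sign $+1$ for events of different kinds and
$-1$ for events of the same kind.

The two events of one visit are never inverted. Let $U\prec V$. An event of $U$
is inverted with exactly those events of $V$ which precede it for $\sT$. If there
are two of these, their signs cancel. If there is just one, it is the arrival of
$V$, so the event of $U$ occurs during $V$. It then contributes $1$ if it is a
departure and $-1$ if it is an arrival. This proves the first equality.

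Two particles cannot coincide between sites, because their moves begin at
different times. So $\gamma^\sT$ lies on a hyperplane exactly while two visits
$U=(r,i)\prec V=(r',j)$ overlap, and the hyperplane is $x_i-x_j=r-r'$. The
inequality $U\prec V$ says that $-\theta$ satisfies $x_i-x_j>r-r'$, so this is
the near side. Coordinates only increase. Hence the path leaves on the near side
exactly when $U$ ends during $V$, and it arrives from the far side exactly when
$U$ begins during $V$. This proves the second equality.
\end{proof}

\subsection{Decomposition numbers and characters}

Let $\mu\in\pi$ be regular, and let $s_1\cdots s_N$ be the word of $\gamma^\mu$,
a reduced word for $w_\mu$. For $\lambda\in W\mu$, let $e_\mu(\lambda)$ be the
coefficient of $\uH_{w_\lambda}$ when $\uH_{s_1}\cdots\uH_{s_N}$ is expanded in
the Kazhdan--Lusztig basis. Put $e_\mu(\lambda)=0$ for $\lambda\notin W\mu$.

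\begin{thm}\label{main}
Let $\kappa$ be any multicharge. The labels of each block of $\TL_n(\kappa)$ lie
in a single $W$-orbit. If $\lambda,\mu\in\pi$ and $\mu$ is regular, then
\[
d_{\lambda\mu}(t)=n_\mu(\lambda)\qquad\text{and}\qquad
\Dim L_\mu(\lambda)=e_\mu(\lambda),
\]
both for $\TL_n(\kappa)$ and for $A(n,\theta,\kappa)$.
\end{thm}

\begin{proof}
For any $\lambda,\mu\in\pi$, Proposition~\ref{bijection} shows that
$\Delta_\mu(\lambda)=0$ unless $\lambda\in W\mu$. The same is then true of
$d_{\lambda\mu}(t)$ and $L_\mu(\lambda)$. This gives the first claim, and lets us
work inside the intersection $\Lambda$ of $\pi$ with one regular orbit. The map
$\lambda\mapsto w_\lambda$ is injective on $\Lambda$. For $\nu\in\Lambda$, put
\[
P_\nu=\sum_{\lambda\in\Lambda}d_{\lambda\nu}(t)H_{w_\lambda}.
\]
Multiply \eqref{char} by $H_{w_\lambda}$ and sum over $\lambda\in\Lambda$. By
Propositions~\ref{bijection} and~\ref{degree} and Lemma~\ref{deodhar}, the result
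is
\begin{equation}\label{BS}
\uH_{s_1}\cdots\uH_{s_N}=\sum_{\lambda\in\Lambda}\Dim\Delta_\mu(\lambda)\,H_{w_\lambda}
=\sum_{\nu\in\Lambda}\Dim L_\mu(\nu)\,P_\nu .
\end{equation}
The product on the left and the coefficients on the right are self-dual, and the
coefficient of $P_\mu$ is $1$. If $\nu\neq\mu$ and $L_\mu(\nu)\neq0$, then
$H_{w_\nu}$ occurs in the product, so $\ell(w_\nu)<\ell(w_\mu)$. By induction on
$\ell(w_\mu)$, every $P_\mu$ is self-dual. Theorems~\ref{webster}(2)
and~\ref{KL} now give $P_\mu=\uH_{w_\mu}$, which is the first formula.
Substituting this in \eqref{BS} gives the second.
\end{proof}

\begin{rem}\label{misprint}
The character algorithm of \cite{BCS} is a recursion for $e_\mu$. Write
$\uH_{s_1}\cdots\uH_{s_k}=\sum_ye_k(y)\uH_y$, and let $h^1_{y,w}$ be the
coefficient of $t$ in $h_{y,w}$. By \cite{KL}, the product $\uH_w\uH_s$ equals
$(t+t^{-1})\uH_w$ if $ws<w$, and equals
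$\uH_{ws}+\sum_{y:\,ys<y}h^1_{y,w}\uH_y$ if $ws>w$. So $e_k(y)=0$ when $ys_k>y$,
and otherwise
\[
e_k(y)=(t+t^{-1})e_{k-1}(y)+e_{k-1}(ys_k)+\sum_{w:\,ws_k>w}h^1_{y,w}\,e_{k-1}(w).
\]
The formula displayed in the March 2015 version of \cite{BCS} keeps only the term
$w=s_1\cdots s_{k-1}$ of the last sum. The other terms are needed. In type
$\hat A_1$, the coefficient of $\uH_s$ in $\uH_s\uH_u\uH_s\uH_u\uH_s$ is $2$,
whereas the shorter formula gives $0$. The proof in \cite{BCS} uses $e_\mu$
through the expansion of the product in the Kazhdan--Lusztig basis, which is the
property we have taken as its definition.
\end{rem}

\subsection{The Soergel-path basis}

It remains to prove the part of the theorem of \cite{BCS} which is phrased in
terms of lattice paths. Let $\varepsilon_1,\dots,\varepsilon_l$ be the standard
basis of $\RR^l$. For a tableau $\sT$, let $\omega(\sT)$ be the lattice path from
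the origin whose $k$th step is $\varepsilon_m$ when the $k$th smallest entry of
$\sT$ lies in component $m$. Put $\omega^\mu=\omega(\sT^\mu)$. To \emph{reflect}
a lattice path is to choose a vertex lying on a hyperplane, and to reflect
everything after that vertex in the hyperplane. Let $\Path(\lambda,\mu)$ be the
set of paths ending at $\lambda$ which are obtained from $\omega^\mu$ by repeated
reflection.

A lattice path is \emph{admissible} if all its initial segments have degree zero
and any two hyperplanes through one of its vertices are orthogonal. The algebra
has a \emph{Soergel-path basis} if statements (1) and (2) below hold.

\begin{thm}\label{lattice}
Suppose that $\kappa_i\notin\{\kappa_j,\kappa_j+1\}$ for all $i\neq j$, and let
$\lambda,\mu\in\pi$.
\begin{enumerate}
\item The map $\omega$ is a degree-preserving bijection
$\SStd(\lambda,\mu)\to\Path(\lambda,\mu)$.
\item If $\mu$ is regular, then $\omega^\mu$ is admissible.
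\item The paths $\omega^\mu$ and $\gamma^\mu$ reach the same hyperplanes in the
same order.
\end{enumerate}
\end{thm}

By (3), the series of alcoves along which the algorithms of \cite{BCS} are run is
the one crossed by $\gamma^\mu$. So the word used above to define $e_\mu$ is the
word used there.

\begin{proof}
We claim that no instruction sends a particle from a site while some particle is
on its way to that site. Otherwise, comparing the starting times and the
residues of the two moves, we would have integers $r,r'$ and indices $i,j$ with
\[
0<(\theta_j+r')-(\theta_i+r)<1\qquad\text{and}\qquad\kappa_j-r'=\kappa_i-r-1.
\]
The inequalities force $i\neq j$ and $r'-r\in\{0,1\}$. Then
$\kappa_i\in\{\kappa_j+1,\kappa_j\}$, which is excluded.

Now bring every arrival forward by one unit of time, so that all moves become
instantaneous. This turns $\gamma^\sT$ into $\omega(\sT)$. By the claim, it
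changes neither the particles available for each instruction nor the order of
the events at any site.

It follows that $\omega$ is a bijection from the tableaux of weight $\mu$ to the
set $\Omega$ of lattice paths from the origin whose $n$ steps send particles from
the sites $\res(a)$, $a\in D_\mu$, in order. A reflection only exchanges two
particles, so it preserves $\Omega$. If two paths in $\Omega$ first differ by
taking the steps $\varepsilon_i$ and $\varepsilon_j$, then particles $i$ and $j$
share a site just before that step, and a reflection makes the paths agree for
one step more. Hence $\Omega=\bigcup_\lambda\Path(\lambda,\mu)$.

The last paragraph of the proof of Proposition~\ref{degree} reads off the
hyperplanes met by a path, and their contributions to its degree, from the order
of the events at each site. It applies equally to $\omega(\sT)$, which proves
(1). It also proves (3), since a hyperplane is always reached at an arrival and
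the order of the arrivals is unchanged. For $\sT=\sT^\mu$ every bracket in
\eqref{visits} vanishes, so no step of $\omega^\mu$ contributes to the degree. If
$\mu$ is regular, then no three particles share a site along the generic path
$\gamma^\mu$, and so the same holds along $\omega^\mu$. Two hyperplanes through a
vertex of $\omega^\mu$ therefore involve disjoint pairs of coordinates, and are
orthogonal. This proves (2).
\end{proof}

\end{document}
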